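\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,enumerate,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}

\title{A Short Proof of the Tight Bounds for $(k,d)$-Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,d)$-choice process allocates $n$ balls to $n$ bins in rounds, each of
which samples $d$ random bins and uses the best $k$ samples. Park determined
its maximum load for all $1\le k<d\le n$. We give a short, self-contained
proof of her theorem over the whole parameter range. The upper bound comes
from an inequality between consecutive load levels that holds for every
outcome of the process. The lower bound uses only the fact that a round
discards $d-k$ samples, and so it applies to every online rule for discarding
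them. The proof needs one exponential moment and one variance computation.
\end{abstract}

\section{Introduction}

When $n$ balls are thrown independently and uniformly into $n$ bins, the
fullest bin receives $(1+o(1))\ln n/\ln\ln n$ of them with probability
$1-o(1)$~\cite{RS98}. Azar, Broder, Karlin and Upfal~\cite{ABKU} showed that
this drops to $\ln\ln n/\ln d+O(1)$ if each ball takes the best of $d\ge2$
random bins. Later work has treated the heavily loaded case~\cite{BCSV,TW},
mixtures of one and two choices~\cite{PTW}, and thinning~\cite{FG}.

Park~\cite{Park11,Park} introduced the $(k,d)$-choice process, in which $k$
balls share $d$ samples, and proved matching upper and lower bounds on its
maximum load. Hers is the only proof of these bounds that we know. It uses
five comparison properties between processes with different parameters, a
serialized process, a truncated single choice process, and thirteen lemmas.
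It also invokes the known bounds for single choice and for $d$-choice.

In this paper we prove the same theorem from two observations. The first is
that if the bins are sorted by load before every sample, then the positions of
the samples are independent and uniform. These positions determine an
increasing random function $Z$ with an explicit distribution, and the numbers
$\nu_y$ of bins with load at least $y$ always satisfy
\[
\nu_{y+1}\le Z(\nu_y).
\]
Iterating this inequality gives the upper bound, with no conditioning and no
separate treatment of bins sampled twice in a round. The second observation is
that a set of bins sampled more than $d-k$ times in a round must receive a
ball. It leads to one lemma, which we apply twice to obtain the two terms of
the lower bound. We use neither majorization nor any earlier theorem on balls
and bins.

Several ingredients are borrowed. The throw-and-remove description of a round,
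and the plan of splitting the maximum load at an intermediate level, are
Park's~\cite{Park}. Induction over load levels, and the use of geometrically
shrinking time blocks for a lower bound, are due to Azar et al.~\cite{ABKU}.
It is standard to describe a sample by its position in the sorted load vector;
see, for example,~\cite{PTW,TW}. Feldheim and Gurel-Gurevich~\cite{FG} bound an
overflow through its exponential moment, and they prove a lower bound by
weighing a single choice allocation, stage by stage, against the number of
rejected balls. Lemma~\ref{lem:mgf} and Section~\ref{sec:lo1} below are close
to those arguments in spirit.

We state the theorem next. Section~\ref{sec:model} fixes the notation, and
Section~\ref{sec:properties} proves three properties of the process.
Sections~\ref{sec:up} and~\ref{sec:lo} give the upper and lower bounds. Each
relies on one lemma, proved in Section~\ref{sec:lemmas}.
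Section~\ref{sec:con} concludes.

\subsection{Main Results}

As in~\cite{Park}, $k$ divides $n$ and the process runs for $n/k$ rounds,
starting from $n$ empty bins.

\begin{framed}
\noindent{\bf One round of $(k,d)$-choice:}
Throw $d$ balls, one after another, into independent uniformly random bins.
The \emph{height} of a ball is the load of its bin just after it lands. Then
remove the $d-k$ balls of this round that have the largest heights, breaking
ties at random.
\end{framed}

This is the precise form given in~\cite{Park} to the rule that $k$ balls go to
the least loaded of $d$ samples, with no bin receiving more balls than the
number of times it was sampled. The parameters $k$ and $d$ may depend on $n$.

\begin{theorem}[Park~\cite{Park}]\label{thm:main}
Let $1\le k<d\le n$ and $d_k=d/(d-k)$, and let $M$ be the final maximum load.
As $n\to\infty$, the following statements hold with probability $1-o(1)$.
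\begin{enumerate}[(i)]
\item If $d_k=O(1)$, then
\[
\left|M-\frac{\ln\ln n}{\ln(d-k+1)}\right|\le O(1).
\]
\item If $d_k\to\infty$, then
\[
M=\frac{\ln\ln n}{\ln(d-k+1)}+(1\pm o(1))\frac{\ln d_k}{\ln\ln d_k}.
\]
\end{enumerate}
\end{theorem}

The first term is always at most $2\ln\ln n$, so Park's corollary follows at
once.

\begin{corollary}
If $d_k\ge e^{(\ln\ln n)^3}$, then $M=(1\pm o(1))\ln d_k/\ln\ln d_k$ with
probability $1-o(1)$.
\end{corollary}

\section{Model, Notations, and Definitions}\label{sec:model}

\subsection{The Model and Notations}

Throughout, $n$ is large, ``w.h.p.''\ means with probability $1-o(1)$, and
$B(j,p)$ is a binomial random variable. We use the following notation.
\begin{itemize}
\item $s=d-k$ is the number of balls removed per round, and $r=s+1\ge 2$.
\item $R=n/k$ is the number of rounds.
\item $L=\ln\ln n/\ln r$, so that $r^L=\ln n$. When $d_k\to\infty$, we also
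write $H=\ln d_k/\ln\ln d_k$.
\item $\nu_y(t)$ is the number of bins with load at least $y$ after round $t$,
and $\nu_y=\nu_y(R)$.
\item $\sigma_y(j)$ is the number of bins hit by at least $y$ of the first $j$
throws, whether or not these balls are removed. Thus $\sigma$ describes a
single choice process.
\end{itemize}
Loads measured at the ends of rounds never decrease. Balls are removed from
the top of a bin, so the balls in a bin of load $j$ have heights $1,\dots,j$.

From $d_k/k=1/s+1/k$ and $s/k=1/(d_k-1)$ we get
\begin{equation}\label{eq:count}
R\le \frac{2n}{d_k}\quad\text{always},\qquad\qquad
sR\le\frac{2n}{d_k}\ \text{ and }\ dR\le 2n\quad\text{if } d_k\ge2.
\end{equation}

\subsection{Definitions}

\begin{definition}
Just before a throw, list the bins from fullest to emptiest, counting the
balls already thrown in the current round and breaking ties by index. The
\emph{rank} of the throw is the position in this list of the bin that it hits.
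\end{definition}

\begin{definition}
For real $m\in[0,n]$, let $X_t(m)$ be the number of throws in round $t$ with
rank at most $m$. The \emph{overflow} at $m$ is
\[
Z(m)=\sum_{t=1}^{R}\bigl(X_t(m)-s\bigr)^+,\qquad\text{where } z^+=\max\{z,0\}.
\]
\end{definition}

The function $Z$ is integer valued and nondecreasing.

\section{Key Properties of $(k,d)$-choice}\label{sec:properties}

\noindent{\bf Properties.}
\begin{enumerate}[(i)]
\item For all $y$ and $t$, we have $\sigma_y(dt)-st\le\nu_y(t)\le\sigma_y(dt)$.
\item For fixed $m$, the variables $X_1(m),\dots,X_R(m)$ are independent
copies of $B(d,\lfloor m\rfloor/n)$.
\item For every outcome and every $y\ge0$, we have $\nu_{y+1}\le Z(\nu_y)$.
\end{enumerate}

\begin{proof}
{\bf Part (i):} The first $t$ rounds throw $dt$ balls and remove $st$ of them.
The removals affect at most $st$ bins.

{\bf Part (ii):} The list used for a throw is determined by the past, and the
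throw is uniform and independent of the past. Hence the ranks are independent
and uniform on $\{1,\dots,n\}$.

{\bf Part (iii):} Exactly $\nu_{y+1}$ balls of height $y+1$ are kept. Suppose
that round $t$ keeps $j\ge1$ of them. Then all $s$ balls removed in this round
have height greater than $y$. Consequently the round has at least $s+j$ throws
of height greater than $y$. Also, any bin whose load reaches $y$ at some moment
of the round retains at least $y$ balls.

Consider one of these $s+j$ throws. Just before it, its bin had load at least
$y$, and so did every bin earlier in the list. All of these bins are counted
by $\nu_y$, so the rank of the throw is at most $\nu_y$. Therefore
$j\le (X_t(\nu_y)-s)^+$. This also holds when $j=0$, and we sum over $t$.
\end{proof}

\section{Upper Bound Analysis}\label{sec:up}

Put $K=n/(30d_k)$. We find a level $y_0$ reached by at most $K/2$ bins, and
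then show that at most $\lceil L\rceil$ further levels are occupied.

\subsection{Upper Bound on $\nu_{y_0}$}

\begin{theorem}\label{thm:up1}
There is a deterministic level $y_0$, with $y_0=O(1)$ if $d_k=O(1)$ and
$y_0=(1+o(1))H$ if $d_k\to\infty$, such that w.h.p.
\[
\nu_{y_0}\le K/2\quad\text{when }K\ge\ln n,\qquad\qquad
\nu_{y_0}=0\quad\text{when }K<\ln n.
\]
\end{theorem}

\begin{proof}
If $d_k=O(1)$, then $K\ge\ln n$. Take $y_0=\lceil60d_k\rceil$. There are $n$
balls, so $\nu_{y_0}\le n/y_0\le K/2$.

If $d_k\to\infty$, let $y_0$ be the least $y$ with $y!/2^y\ge d_k\ln^2d_k$.
Since $\ln(y!/2^y)\sim y\ln y$, we have $y_0=(1+o(1))H$. By~\eqref{eq:count}
there are at most $2n$ throws, so Property~(i) gives
\[
\E\,\nu_{y_0}\le n\binom{2n}{y_0}n^{-y_0}\le \frac{2^{y_0}n}{y_0!}
\le\frac{30K}{\ln^2d_k}.
\]
The right side is $o(K)$. When $K<\ln n$ it is also $o(1)$, because then
$d_k>n/(30\ln n)$. Markov's inequality gives both claims.
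\end{proof}

\subsection{Upper Bound on $M-y_0$}

\begin{lemma}\label{lem:mgf}
For $0<a\le1$, we have $\E\,e^{Z(aK)}\le\exp(a^rK/2)$.
\end{lemma}

\begin{theorem}\label{thm:up2}
If $d_k=O(1)$ or $d_k\to\infty$, then $M\le y_0+\lceil L\rceil$ w.h.p.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:up1} we may assume $K\ge\ln n$. Let $\ell=\lceil L\rceil$
and
\[
a_i=K^{-\frac23r^{\,i-\ell}},\qquad 0\le i\le\ell .
\]
Then $a_{i+1}=a_i^r$ and $K^{-2/3}=a_\ell\le a_i\le1$. Since
$r^\ell\ge\ln n\ge\ln K$, we also have $a_0\ge e^{-2/3}>1/2$.

For $i<\ell$, Lemma~\ref{lem:mgf} and Markov's inequality give
\[
\Pr\bigl(Z(a_iK)>a_{i+1}K\bigr)\le e^{-a_{i+1}K/2}\le e^{-K^{1/3}/2}.
\]
At the last level, Lemma~\ref{lem:mgf} and Jensen's inequality give
\[
\Pr\bigl(Z(a_\ell K)\ge1\bigr)\le\E\,Z(a_\ell K)\le a_\ell^rK/2\le K^{-1/3}.
\]
These $\ell+1$ probabilities sum to $o(1)$, because $K\ge\ln n$ and
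$\ell=O(\ln\ln n)$. Together with Theorem~\ref{thm:up1}, this shows that
w.h.p.
\[
\nu_{y_0}\le a_0K,\qquad Z(a_iK)\le a_{i+1}K\ \ (0\le i<\ell),\qquad
Z(a_\ell K)=0 .
\]
On this event, Property~(iii) and the monotonicity of $Z$ yield
$\nu_{y_0+i}\le a_iK$ for $i=0,\dots,\ell$ in turn, and then
$\nu_{y_0+\ell+1}=0$.
\end{proof}

Theorems~\ref{thm:up1} and~\ref{thm:up2} prove both upper bounds in
Theorem~\ref{thm:main}.

\section{Lower Bound on the Maximum Load}\label{sec:lo}

The first half of the rounds will lift at least $n/d$ bins to a level $y_1$,
and the second half will add $L-O(1)$ levels. Both steps use the following
lemma, which gains one level in each block of rounds. Define
\[
q(m)=\Pr\bigl(B(d,m/(2n))>s\bigr).
\]

\begin{lemma}\label{lem:climb}
Split rounds $t+1,\dots,t'$ into consecutive blocks of lengths
$T_0,\dots,T_{\ell-1}$. Let $m_0,\dots,m_\ell$ be real numbers in $(0,n]$ with
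\begin{equation}\label{eq:step}
m_{i+1}\le\tfrac12\min\{m_i,\;T_i\,q(m_i)\},\qquad 0\le i<\ell .
\end{equation}
Then, for every $y\ge0$,
\[
\Pr\bigl(\nu_y(t)\ge m_0\ \text{ and }\ \nu_{y+\ell}(t')<m_\ell\bigr)
\le 4/m_\ell .
\]
The same holds for the single choice process, where $k=d=1$, $s=0$ and
$\nu=\sigma$.
\end{lemma}

\subsection{Lower Bound on $\nu_{y_1}$}\label{sec:lo1}

\begin{theorem}\label{thm:lo1}
Let $y_1=0$ if $d_k=O(1)$, and let $y_1=\lfloor H\rfloor$ if $d_k\to\infty$.
Then $\nu_{y_1}(\lceil R/2\rceil)\ge n/d$ w.h.p. In particular, $M\ge y_1$
w.h.p.
\end{theorem}

\begin{proof}
The first case is trivial, so let $d_k\to\infty$ and write $y=y_1$. Apply
Lemma~\ref{lem:climb} to the single choice process $\sigma$, starting at time
$0$ and level $0$. Use $y$ blocks of length
$\lfloor n/(2y)\rfloor\ge n/(4y)$, and put $m_i=n/(16y)^i$. For this process
$q(m)=m/(2n)$, so~\eqref{eq:step} holds. Moreover,
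\[
(16y)^y\le(16H)^H=d_k\left(\frac{16}{\ln\ln d_k}\right)^{H}=o(d_k).
\]
Hence $m_y\ge3n/d_k$ for large $n$, and $m_y\to\infty$ because $d_k\le n$.

The blocks contain at most $n/2\le d\lceil R/2\rceil$ throws. By the lemma,
$\sigma_y(d\lceil R/2\rceil)\ge3n/d_k$ w.h.p. At most $2n/d_k$ balls are ever
removed, by~\eqref{eq:count}. Property~(i) now gives
$\nu_y(\lceil R/2\rceil)\ge n/d_k\ge n/d$.
\end{proof}

\subsection{Lower Bound on $M-y_1$}

\begin{theorem}\label{thm:lo2}
If $d_k=O(1)$ or $d_k\to\infty$, and $d\le\sqrt n$, then $M\ge y_1+L-6$ w.h.p.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor L\rfloor-5$. By Theorem~\ref{thm:lo1} we may assume
$\ell\ge1$. Define
\[
b_0=1,\qquad b_{i+1}=2^{-i-5}\left(\frac{b_i}{2r}\right)^{r},\qquad
m_i=\frac{b_i\,n}{d},\qquad T_i=\lfloor2^{-i-2}R\rfloor .
\]
Clearly $m_{i+1}\le m_i/2$. Unrolling the recursion and using $r\ge2$,
\[
\ln\frac1{b_i}
=r^i\sum_{j=0}^{i-1}\frac{r\ln(2r)+(j+5)\ln2}{r^{j+1}}
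\le r^i\bigl(2\ln(2r)+6\ln2\bigr)\le r^{i+3}.
\]
For $i\le\ell$ this is at most $r^{L-2}\le\frac14\ln n$. Since
$n/d\ge\sqrt n$, we obtain $m_i\ge n^{1/4}$ for all $i\le \ell$.

We next check~\eqref{eq:step}. For $i<\ell$ we have
$2^{-i-2}R\ge2^{-i-2}n/d\ge m_{i+1}\ge1$, and so $T_i\ge2^{-i-3}n/d$. Let
$p=m_i/(2n)$, so that $dp=b_i/2\le1/2$. Then
\[
q(m_i)\ge\binom dr p^r(1-p)^{d-r}\ge\left(\frac{dp}{r}\right)^{r}(1-dp)
\ge\frac12\left(\frac{b_i}{2r}\right)^{r}.
\]
Multiplying these two estimates gives $T_i\,q(m_i)\ge2m_{i+1}$.

The integers $T_i$ sum to at most $R/2$, so the blocks fit after round
$\lceil R/2\rceil$. By Theorem~\ref{thm:lo1} and Lemma~\ref{lem:climb},
$\nu_{y_1+\ell}\ge m_\ell>0$ w.h.p. Thus $M\ge y_1+\ell\ge y_1+L-6$.
\end{proof}

Theorem~\ref{thm:lo2} proves both lower bounds in Theorem~\ref{thm:main} when
$d\le\sqrt n$. Suppose instead that $d=s\,d_k>\sqrt n$. Then either
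$s>n^{1/4}$, in which case $L=o(1)$, or $d_k>n^{1/4}$, in which case we are in
part~(ii) and $L=o(H)$. Either way $L$ is absorbed by the error term, and the
bound $M\ge y_1$ of Theorem~\ref{thm:lo1} suffices. This completes the proof of
Theorem~\ref{thm:main}, given the two lemmas.

\section{Proof of Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:mgf}}

Put $x=a/30$ and $X=X_t(aK)$. By Property~(ii), $X$ is distributed as
$B(d,p)$ with $p\le aK/n=x/d_k$. Thus $dp\le xs$, and
\[
\E\,x^{-X}=(1-p+p/x)^d\le e^{dp/x}\le e^s .
\]
We also have
\[
e^{(X-s)^+}\le1+e\,x^{\,r-X}.
\]
Indeed, the left side is $1$ if $X\le s$. Otherwise it is $e\cdot e^{X-r}$ with
$X-r\ge0$, and $e\le1/x$. Taking expectations,
\[
\E\,e^{(X-s)^+}\le1+(ex)^r\le\exp\bigl((ex)^r\bigr).
\]
The variables $X_t(aK)$ are independent, and $R\le60K$ by~\eqref{eq:count}. As
$r\ge2$, it follows that
\[
\ln\E\,e^{Z(aK)}\le60K\left(\frac{e}{30}\right)^{r}a^r
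\le\frac{e^2}{15}\,a^rK\le\frac{a^rK}{2}. \tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:climb}}

Consider block $i$. At the start of each of its rounds, choose a set $W$ of
$\lceil m_i/2\rceil$ bins by a fixed rule depending only on the current loads.
Choose bins of load exactly $y+i$ whenever there are enough of them, and
arbitrary bins otherwise. Call the round a \emph{success} if more than $s$ of
its throws hit $W$.

Whatever the past, a round is a success with probability
$\Pr(B(d,\lceil m_i/2\rceil/n)>s)\ge q(m_i)$. Hence the number $S_i$ of
successes in the block is binomial, and $\E S_i\ge2m_{i+1}$
by~\eqref{eq:step}. Since $\operatorname{Var}S_i\le\E S_i$, Chebyshev's
inequality gives
\[
\Pr(S_i<m_{i+1})\le\frac4{\E S_i}\le\frac2{m_{i+1}}.
\]

Now suppose that the block begins with at least $m_i$ bins of load at least
$y+i$, but ends with fewer than $m_{i+1}$ bins of load at least $y+i+1$.
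Because $m_{i+1}\le m_i/2$, each of its rounds starts with more than $m_i/2$
bins of load exactly $y+i$. So $W$ always consists of such bins. A round
removes only $s$ balls, and therefore each success lifts a new bin to load at
least $y+i+1$. This forces $S_i<m_{i+1}$.

If the event in the lemma occurs, then the situation just described occurs in
some block. Its probability is thus at most
$\sum_{i=1}^{\ell}2/m_i\le4/m_\ell$. The argument did not use $s\ge1$, so it
covers single choice as well. \hfill$\square$

\section{Conclusion and Future Work}\label{sec:con}

We have derived Park's bounds for $(k,d)$-choice, for all $1\le k<d\le n$, from
three elementary properties and two lemmas. The rule of removing the highest
balls enters only through Property~(iii). The lower bounds therefore hold for
every rule that removes $d-k$ of the $d$ balls of each round without knowledge
of later rounds. Within the error terms of Theorem~\ref{thm:main},
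$(k,d)$-choice is optimal among such rules.

We have not treated the heavily loaded case, in which Park~\cite{Park} has
separate partial results for $d\ge2k$ and poses the range $d<2k$ as a problem.
Property~(iii) remains valid for any number of rounds, but the overflow grows
with that number. It would be interesting to apply the property to a final
stretch of the process only, as Talwar and Wieder~\cite{TW} do with the
classical induction for $d$-choice.

\begin{thebibliography}{9}

\bibitem{ABKU}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
\newblock Balanced allocations.
\newblock {\em SIAM Journal on Computing}, 29(1):180--200, 1999.

\bibitem{BCSV}
P.~Berenbrink, A.~Czumaj, A.~Steger, and B.~V\"ocking.
\newblock Balanced allocations: The heavily loaded case.
\newblock {\em SIAM Journal on Computing}, 35(6):1350--1385, 2006.

\bibitem{FG}
O.~N. Feldheim and O.~Gurel-Gurevich.
\newblock The power of thinning in balanced allocation.
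\newblock arXiv:1807.01132, 2018.

\bibitem{Park11}
G.~Park.
\newblock Brief announcement: A generalization of multiple choice
balls-into-bins.
\newblock In {\em PODC 2011}, pages 297--298.

\bibitem{Park}
G.~Park.
\newblock A generalization of multiple choice balls-into-bins: Tight bounds.
\newblock arXiv:1201.3310, 2012.

\bibitem{PTW}
Y.~Peres, K.~Talwar, and U.~Wieder.
\newblock The $(1+\beta)$-choice process and weighted balls-into-bins.
\newblock In {\em SODA 2010}, pages 1613--1619.

\bibitem{RS98}
M.~Raab and A.~Steger.
\newblock ``Balls into bins'' -- a simple and tight analysis.
\newblock In {\em RANDOM 1998}, pages 159--170.

\bibitem{TW}
K.~Talwar and U.~Wieder.
\newblock Balanced allocations: A simple proof for the heavily loaded case.
\newblock In {\em ICALP 2014}, pages 979--990. arXiv:1310.5367.

\end{thebibliography}

\end{document}
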